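\documentclass[a4paper]{amsart}
\usepackage{amsmath,amssymb}
\usepackage{hyperref}

\newcommand{\Hom}{\operatorname{Hom}\nolimits}
\newcommand{\Ext}{\operatorname{Ext}\nolimits}
\newcommand{\Tate}{\widehat{\operatorname{Ext}}{}}
\newcommand{\Ker}{\operatorname{Ker}\nolimits}
\newcommand{\cx}{\operatorname{cx}\nolimits}
\newcommand{\N}{\mathbb{N}}
\newcommand{\Z}{\mathbb{Z}}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem*{definition}{Definition}
\newtheorem*{example}{Example}
\newtheorem{remark}[theorem]{Remark}

\begin{document}

\title[Cohomology over symmetric quantum complete intersections]{Asymmetry and irrationality of cohomology over symmetric quantum complete intersections}
\author{Claude}
\date{Autonomous unpublished manuscript}


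\begin{abstract}
We show that Ext-symmetry holds for all symmetric quantum complete intersections over a field if and only if the field is algebraic over a finite field. The same condition characterizes the rationality of all Poincar\'e series of pairs of modules. Over any other field, these series can count the solutions of an arbitrary system of quadratic Diophantine equations. In particular, their rationality is undecidable over $\mathbb{Q}$.
\end{abstract}

\maketitle

\section{Introduction}\label{sec:intro}

Let $M$ and $N$ be finitely generated modules over a commutative artinian complete intersection. By a theorem of Gulliksen \cite{Gulliksen}, the lengths of the modules $\Ext^n(M,N)$ have a rational generating function. Avramov and Buchweitz proved in \cite{AvramovBuchweitz} that $\Ext^n(M,N)$ vanishes for large $n$ precisely when $\Ext^n(N,M)$ does, a property known as Ext-symmetry.

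Both theorems have analogues for quantum complete intersections. Bergh and Oppermann showed in \cite{BerghOppermann} that such an algebra has finitely generated cohomology if and only if its commutators are roots of unity. Rationality follows in this case. If the algebra is also symmetric, then Ext-symmetry holds by work of Bergh \cite{Bergh}; see also Mori \cite{Mori}.

Much less is known for arbitrary commutators. Schulz \cite{Schulz} and Liu and Schulz \cite{LiuSchulz} found nonperiodic modules with bounded Betti numbers, and Smal{\o} \cite{Smalo} showed that Auslander's condition on the vanishing of cohomology may fail. The Auslander--Reiten conjecture for these algebras is the subject of a recent preprint by Xia \cite{Xia}. On the other hand, the Ext algebra of the simple module is always Noetherian, and Betti numbers always grow polynomially. To our knowledge, it has been open whether Ext-symmetry and rationality hold for all symmetric quantum complete intersections. Jorgensen and \c{S}ega \cite{JorgensenSega} did construct a symmetric algebra without Ext-symmetry. However, it is a commutative Gorenstein ring which is not a complete intersection, so the Betti numbers of its residue field grow exponentially.

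In this paper we answer both questions in the negative, over every field in which not all nonzero elements are roots of unity. We first attach an algebra, and an explicit free resolution over it, to a finite collection of characters of $\Z^r$. This gives a symmetric quantum complete intersection of dimension $32$ with two cyclic modules $M$ and $N$, such that $\Ext^n(M,N) \neq 0$ and $\Ext^n(N,M)=0$ for every $n \ge 1$. It follows that the complexities of the pairs $(M,N)$ and $(N,M)$ can be prescribed independently.

In the last section we show that the solutions of certain systems of linear difference equations can be read off from cohomology. In characteristic $p$, this produces a pair of modules whose higher cohomology is concentrated in the degrees $p^j$ and $p^j+1$. In every characteristic, it produces Poincar\'e series which count the solutions of any given system of quadratic equations. The idea of encoding Diophantine equations in Hilbert and Poincar\'e series is due to Anick \cite{Anick}. What is new here is that it can be done over quantum complete intersections, in spite of their Noetherian Ext algebras.

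\section{Resolutions from characters}\label{sec:resolutions}

Throughout, $k$ is a field, modules are finitely generated left modules, and $\N = \{0,1,2,\dots\}$. A \emph{quantum complete intersection} is an algebra
$$A = k \langle x_1, \dots, x_c \rangle / \left( x_i^{n_i},\; x_ix_j - q_{ij}x_jx_i \; (i \neq j) \right),$$
where $n_i \ge 2$, and where the \emph{commutators} $q_{ij} \in k^\times$ satisfy $q_{ji} = q_{ij}^{-1}$. It is local and selfinjective, and the ordered monomials with exponents less than the $n_i$ form a basis. If all the $n_i$ equal $2$, then we call $A$ a \emph{quantum exterior algebra}. All our examples are of this kind.

For $A$-modules $M$ and $N$, put
$$P^A_{M,N}(t) = \sum_{n \ge 0} \dim_k \Ext^n_A(M,N)\, t^n .$$
The \emph{complexity} $\cx(M,N)$ is the least $m \in \N$ such that $\dim_k \Ext^n_A(M,N) = O(n^{m-1})$. We say that \emph{Ext-symmetry} holds for $A$ if $\cx(M,N)=0$ always implies $\cx(N,M)=0$.

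We write $\Tate_A^n(M,N)$ for Tate cohomology, which agrees with $\Ext_A^n(M,N)$ for $n \ge 1$. If $A$ is symmetric, then Auslander--Reiten duality takes the form
\begin{equation}\label{eq:duality}
\Tate_A^n(N,M) \simeq \Hom_k \bigl( \Tate_A^{-n-1}(M,N), k \bigr)
\end{equation}
for all $n \in \Z$. Note also that a tensor product over $k$ of symmetric quantum exterior algebras is again such an algebra. By the K\"unneth formula, Poincar\'e series are multiplicative under such tensor products of algebras and modules.

We begin with the known positive result, from \cite{Bergh} and \cite{BerghOppermann}, and include the short argument.

\begin{proposition}\label{prop:roots}
Let $A$ be a symmetric quantum complete intersection whose commutators are roots of unity. Then every series $P^A_{M,N}(t)$ is rational, and Ext-symmetry holds for $A$.
\end{proposition}

\begin{proof}
By \cite[Theorem 5.5]{BerghOppermann}, the Hochschild cohomology ring of $A$ has a commutative Noetherian graded subalgebra $H$ over which every $\Ext_A^*(M,N)$ is finitely generated. Rationality follows from the Hilbert--Serre theorem.

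Choose homogeneous elements $\zeta_1, \dots, \zeta_d$ of positive degree which generate $H$ over $H^0$. In the stable category, put $N_0=N$, and let $N_j$ be the cone of the map $N_{j-1} \to \Omega^{-|\zeta_j|}N_{j-1}$ given by $\zeta_j$. All the $\zeta_j$ act nilpotently on $\Tate_A^*(k,N_d)$. Hence $\Ext_A^*(k,N_d)$ is finite dimensional, and $N_d$ is projective.

Suppose that $\Tate_A^n(M,N)=0$ for $n \gg 0$; the same then holds for each $N_j$. If $\Tate_A^*(M,N_j)=0$, then $\zeta_j$ acts bijectively on $\Tate_A^*(M,N_{j-1})$, and so the latter is zero. By descending induction $\Tate_A^*(M,N)=0$, and \eqref{eq:duality} completes the proof.
\end{proof}

The next lemma allows us to make a quantum exterior algebra symmetric by adding one generator.

\begin{lemma}\label{lem:symmetrize}
Let $B$ be a quantum exterior algebra with generators $x_1, \dots, x_c$ and commutators $q_{ij}$. Let $B^+$ be obtained by adjoining a generator $w$, with relations
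$$w^2=0, \qquad x_iw = \Bigl( \prod_{j \neq i} q_{ij} \Bigr)^{-1} wx_i .$$
Then $B^+$ is a symmetric quantum exterior algebra, free over $B$ on both sides. For every $B$-module $L$ and $B^+$-module $N$ we have
$$\Ext^*_{B^+}(B^+ \otimes_B L, N) \simeq \Ext^*_B(L,N).$$
Moreover, every $B$-module becomes a $B^+$-module when we let $w$ act as zero.
\end{lemma}

\begin{proof}
Let $\lambda$ be the linear form on $B^+$ which takes the coefficient of $x_1 \cdots x_cw$. The bilinear form $\lambda(ab)$ pairs each monomial with the complementary one, and is therefore nondegenerate. To see that it is symmetric, it suffices to check that each generator commutes with the product of all the others. For $x_i$ this holds by the choice of relations, and for $w$ it holds because $\prod_i \prod_{j \neq i} q_{ij} = 1$.

Since $B^+ = B \oplus Bw = B \oplus wB$, the isomorphism follows by adjunction. The last claim holds because $B^+/(w) = B$.
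\end{proof}

We now introduce the algebras and complexes to be used. Let $e_1, \dots, e_r$ be the standard basis of $\Z^r$, and for $a \in \Z^r$ write $|a| = a_1 + \cdots + a_r$.

\begin{definition}
A \emph{character datum} of rank $r$ is a finite set $Y$, partitioned into nonempty subsets $Y_1, \dots, Y_r$, together with a group homomorphism $\chi_y \colon \Z^r \to k^\times$ for each $y \in Y$. For $y \in Y_s$ we write $e_y = e_s$.

(1) The algebra $B$ of the datum is the quantum exterior algebra with generators $x_y$ for $y \in Y$, and relations
$$x_y^2 = 0, \qquad \chi_y(e_z)\, x_yx_z + \chi_z(e_y)\, x_zx_y = 0 \quad (y \neq z).$$
It is $\Z^r$-graded, with $\deg x_y = e_y$.

(2) For $1 \le s \le r$ and $a \in \Z^r$, we put
$$u_s(a) = \sum_{y \in Y_s} \chi_y(a)\, x_y .$$
The module of the datum is $L = B / \left( Bu_1(0) + \cdots + Bu_r(0) \right)$.

(3) We let $F_n$ be the free $B$-module with basis $\{ f_a \mid a \in \N^r, |a|=n \}$, and define $d \colon F_n \to F_{n-1}$ by
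$$d(f_a) = \sum_{s \,:\, a_s > 0} u_s(a-e_s)\, f_{a-e_s}.$$
\end{definition}

\begin{example}
Take $r=1$ and the two characters $n \mapsto 1$ and $n \mapsto q^n$. Then $B$ is the algebra $k \langle x_1,x_2 \rangle / (x_1^2,\, x_1x_2+qx_2x_1,\, x_2^2)$, and $u_1(n) = x_1+q^nx_2$. The modules $B/Bu_1(n)$ are the familiar ones from \cite{Schulz} and \cite{Smalo}.
\end{example}

The proof of the following result is a comparison with the ordinary exterior algebra, in the manner of Zhang's twisting of graded algebras \cite{Zhang}.

\begin{proposition}\label{prop:resolution}
(1) The sequence $F$ is a free resolution of $L$, and $\dim_k L = 2^{|Y|-r}$.

(2) If $r=1$, then the same formula for $d$, with $f_a$ now defined for all $a \in \Z$ and without the condition $a>0$, gives a complete resolution of $L$.
\end{proposition}

\begin{proof}
Let $\Lambda$ be the exterior algebra on generators $\xi_y$ of degree $e_y$. This is the algebra of the datum with the same sets $Y_s$ and with all characters trivial. Denote the corresponding sequence of free $\Lambda$-modules by $G$. Its maps are given by the linearly independent elements $\ell_s = \sum_{y \in Y_s} \xi_y$.

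The $\ell_s$ generate an exterior subalgebra $\Lambda'$, over which $\Lambda$ is free of rank $2^{|Y|-r}$. The sequence $G$ is induced from the standard resolution of $k$ over $\Lambda'$, namely the tensor product, with the usual signs, of the periodic resolutions over the algebras $k[\ell_s]/(\ell_s^2)$. Thus (1) holds for $G$.

For $m \in \Z^r$, define a linear map $\theta_m \colon \Lambda \to B$ by
$$\theta_m(\xi_{y_1} \cdots \xi_{y_j}) = \Bigl( \prod_{l=1}^j \chi_{y_l}(m - e_{y_1} - \cdots - e_{y_l}) \Bigr) x_{y_1} \cdots x_{y_j}.$$
To see that this is well defined, note first that the right-hand side vanishes if two adjacent indices agree. It changes sign when two distinct adjacent indices $y,z$ are interchanged, because for every $b \in \Z^r$ the element
$$\chi_y(b-e_y)\chi_z(b-e_y-e_z)\, x_yx_z + \chi_z(b-e_z)\chi_y(b-e_y-e_z)\, x_zx_y$$
is a scalar multiple of a defining relation of $B$. The map $\theta_m$ rescales the monomial basis, and is therefore a graded linear isomorphism. If $\omega \in \Lambda$ has degree $m-a$, then by construction
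$$\theta_m(\omega \ell_s) = \theta_m(\omega)\, u_s(a-e_s).$$

Give $f_a$ degree $a$, so that the maps in $F$ and $G$ preserve the $\Z^r$-grading. The last equality shows that $\omega f_a \mapsto \theta_m(\omega)f_a$ identifies the parts of degree $m$ in $G$ and $F$, compatibly with these maps. This proves (1). The same comparison proves (2), since the doubly infinite complex with all terms $\Lambda$ and all maps given by $\ell_1$ is exact.
\end{proof}

Consequently, for a $B$-module $N$, we may compute $\Ext_B^*(L,N)$ from the complex whose $n$-cochains are the functions $\varphi \colon \{ a \in \N^r \mid |a|=n \} \to N$. Its differential is
\begin{equation}\label{eq:cochains}
(\delta \varphi)(a) = \sum_{s=1}^r u_s(a-e_s)\, \varphi(a-e_s).
\end{equation}
Here and below, functions on $\N^r$ are extended by zero to $\Z^r$.

\section{Ext-symmetry}\label{sec:symmetry}

In this section we fix an element $q \in k^\times$ which is not a root of unity. Consider the character datum of rank $2$ with generators $x_1,x_2$ of degree $e_1$ and $z_1,z_2$ of degree $e_2$, in which $x_1$ and $z_1$ have the trivial character, while $x_2$ and $z_2$ have the character $(i,j) \mapsto q^i$. In the resulting algebra $B$, the four generators square to zero, and
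$$x_1x_2 = -qx_2x_1, \qquad z_1z_2 = -z_2z_1, \qquad x_lz_1 = -z_1x_l, \qquad x_lz_2 = -qz_2x_l$$
for $l=1,2$. The elements $u_1(i,j)$ and $u_2(i,j)$ do not depend on $j$, and we denote them by
$$\sigma_i = x_1+q^ix_2, \qquad \rho_i = z_1+q^iz_2 .$$
Note that $x_l \rho_i = -\rho_{i+1}x_l$. For $m \in \Z$, put
$$L_m = B/(B\sigma_m + B\rho_m).$$
Thus $L_0$ is the module of the datum. The automorphism which multiplies $x_2$ and $z_2$ by $q^m$ takes $\sigma_0, \rho_0$ to $\sigma_m, \rho_m$. Hence every $L_m$ has dimension $4$, by Proposition \ref{prop:resolution}.

\begin{lemma}\label{lem:series}
We have
$$P^B_{L_0,L_m}(t) = \begin{cases} 1 + \dfrac{2t^m(1+t)}{1-t} & \text{if } m \ge 0, \\[2mm] 1 & \text{if } m \le -2. \end{cases}$$
\end{lemma}

\begin{proof}
Grade $L_m$ by the total degree in $x_1,x_2$, and let $W_0$ and $W_1$ be the parts of degree $0$ and $1$. The space $W_0$ has basis $1,z_2$, and it is annihilated by both $\sigma_m$ and $\rho_m$. Since $x_1x_2$ is a scalar multiple of $x_2\sigma_m$, it follows that $L_m = W_0 \oplus W_1$ and $W_1 = x_2W_0$. By counting dimensions, we see that $x_2 \colon W_0 \to W_1$ is bijective.

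The element $\sigma_i$ acts on $W_0$ as $(q^i-q^m)x_2$, and on $W_1$ as zero. The element $\rho_i$ acts on $W_0$ as $(q^i-q^m)z_2$. Let $C_i$ be the complex
$$W_0 \xrightarrow{\rho_i} W_0 \xrightarrow{\rho_i} W_0 \to \cdots$$
starting in degree $0$. If $i \neq m$, then its maps have rank one, so its cohomology is one dimensional and lies in degree $0$. If $i=m$, then its maps are zero. Since $\rho_{i+1}x_2 = -x_2\rho_i$, the analogous complex formed from $W_1$ and $\rho_{i+1}$ is isomorphic to $C_i$.

The differential \eqref{eq:cochains} now reads
$$(\delta\varphi)(i,j) = \sigma_{i-1}\varphi(i-1,j) + \rho_i \varphi(i,j-1).$$
For $i \ge -1$, let $D_i$ consist of the cochains which take values in $W_0$ on the column $\{i\} \times \N$, take values in $W_1$ on the column $\{i+1\} \times \N$, and vanish elsewhere. For $i=-1$, only the second column is present. Each $D_i$ is a subcomplex, and the whole complex is their direct sum.

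The complex $D_{-1}$ is isomorphic to $C_{-1}$. As $m \neq -1$, it contributes $1$ to the Poincar\'e series. For $i \ge 0$, the complex $D_i$ consists of two copies of $C_i$, starting in degrees $i$ and $i+1$, joined by the map $(q^i-q^m)x_2$. This map is bijective when $i \neq m$, and then $D_i$ is exact. When $i=m \ge 0$, the differential of $D_i$ is zero, and it contributes $2(t^m+t^{m+1})/(1-t)$.
\end{proof}

Now let $A = B^+$ be the symmetric algebra from Lemma \ref{lem:symmetrize}. It has dimension $32$, and the additional relations are
$$w^2=0, \quad wx_1 = -q^2x_1w, \quad wx_2 = -x_2w, \quad wz_1 = -z_1w, \quad wz_2 = -q^{-2}z_2w .$$
For $m \in \Z$, consider the cyclic $A$-module
$$M_m = A \otimes_B L_m = A/(A\sigma_m + A\rho_m)$$
of dimension $8$. The following is the main result in this section.

\begin{theorem}\label{thm:asymmetry}
Over the symmetric quantum exterior algebra $A$, we have
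$$P^A_{M_0,M_2}(t) = 2 + \frac{2(1+t)(1+t^2)}{1-t} \qquad \text{and} \qquad P^A_{M_2,M_0}(t) = 2 .$$
In particular, $\Ext_A^n(M_0,M_2) \neq 0$ and $\Ext_A^n(M_2,M_0)=0$ for every $n \ge 1$.
\end{theorem}

\begin{proof}
The relations give $w\sigma_m = -q^2\sigma_{m-2}w$ and $w\rho_m = -\rho_{m-2}w$. Since $A = B \oplus Bw$, it follows that
$$A\sigma_m + A\rho_m = (B\sigma_m + B\rho_m) \oplus (B\sigma_{m-2} + B\rho_{m-2})w .$$
Thus $M_m$ restricts to the $B$-module $L_m \oplus L_{m-2}$, and Lemma \ref{lem:symmetrize} gives
$$P^A_{M_0,M_m}(t) = P^B_{L_0,L_m}(t) + P^B_{L_0,L_{m-2}}(t).$$
The first formula follows from Lemma \ref{lem:series}, with $m=2$.

The automorphism of $A$ which multiplies $x_2$ and $z_2$ by $q^{-2}$, and fixes the other generators, takes $\sigma_i, \rho_i$ to $\sigma_{i-2}, \rho_{i-2}$. Therefore $P^A_{M_2,M_0}(t) = P^A_{M_0,M_{-2}}(t)$, and the second formula follows from Lemma \ref{lem:series}, with $m=-2$.
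\end{proof}

Over a commutative complete intersection, the two complexities of a pair of modules are always equal, by \cite{AvramovBuchweitz}. In our setting there is no relation between them.

\begin{corollary}\label{cor:complexities}
For all $a,b \in \N$, there are cyclic modules $M$ and $N$ over a symmetric quantum exterior $k$-algebra with $\cx(M,N)=a$ and $\cx(N,M)=b$.
\end{corollary}

\begin{proof}
If $a=b=0$, take free modules of rank one. Otherwise, take
$$M = M_0^{\otimes a} \otimes M_2^{\otimes b}, \qquad N = M_2^{\otimes a} \otimes M_0^{\otimes b}$$
over $A^{\otimes (a+b)}$. By the K\"unneth formula, the two Poincar\'e series are rational with no pole other than $t=1$, where the orders are $a$ and $b$.
\end{proof}

\section{Poincar\'e series}\label{sec:series}

We now keep the module $L$ of a character datum in the first argument of $\Ext$, and let the second argument be a module of Loewy length two. The relations of $B$ are quadratic, so they impose no conditions on such a module. As a result, the differential \eqref{eq:cochains} can be chosen almost at will.

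Let $U$ and $V$ be finite dimensional vector spaces. An \emph{exponential sum} is a function $\Z^r \to \Hom_k(U,V)$ of the form $a \mapsto \sum_y \chi_y(a)T_y$, with finitely many characters $\chi_y \colon \Z^r \to k^\times$ and linear maps $T_y$. Given exponential sums $\Phi_1, \dots, \Phi_r$, consider the system of equations
\begin{equation}\label{eq:system}
\sum_{s=1}^r \Phi_s(a-e_s)\, \varphi(a-e_s) = 0 \qquad (a \in \N^r)
\end{equation}
for a function $\varphi \colon \N^r \to U$. Let $\kappa_n$ be the dimension of the space of solutions supported on $\{a \mid |a|=n\}$.

\begin{proposition}\label{prop:realization}
There are a symmetric quantum exterior algebra $A$, a cyclic $A$-module $M$ and an $A$-module $N$ of Loewy length at most two, such that
$$P^A_{M,N}(t) = (1+t)\sum_{n \ge 0} \kappa_n t^n + \frac{\dim_k V - t \dim_k U}{(1-t)^r}.$$
The commutators of $A$ lie in the group generated by $-1$ and the values of the characters occurring in the $\Phi_s$.
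\end{proposition}

\begin{proof}
Write $\Phi_s(a) = \sum_{y \in Y_s} \chi_y(a)T_y$ with disjoint sets $Y_s$. We may assume that these are nonempty, by adding the trivial character with coefficient zero. This defines a character datum, with algebra $B$ and module $L$. Make $N = U \oplus V$ into a $B$-module by letting $x_y$ act as $T_y$ on $U$ and as zero on $V$. Then $u_s(a)$ acts as $\Phi_s(a)$.

Let $p_n$ be the number of $a \in \N^r$ with $|a|=n$, and put $p_{-1} = \kappa_{-1} = 0$. The differential \eqref{eq:cochains} annihilates the $V$-valued cochains, and maps the $U$-valued ones to $V$-valued ones. Its kernel on the $U$-valued $n$-cochains has dimension $\kappa_n$. Hence
$$\dim_k \Ext_B^n(L,N) = \kappa_n + p_n \dim_k V - \left( p_{n-1}\dim_k U - \kappa_{n-1} \right).$$
Since $\sum p_nt^n = (1-t)^{-r}$, the result follows from Lemma \ref{lem:symmetrize}, with $A=B^+$ and $M = B^+ \otimes_B L$.
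\end{proof}

We first look at the case $r=1$, where we can also compute Tate cohomology. Here we use Lech's example \cite{Lech} of a linear recurrence whose zeros are the powers of the characteristic.

\begin{theorem}\label{thm:gaps}
Suppose that $k$ has characteristic $p>0$ and is not algebraic over $\mathbb{F}_p$. Then there is a symmetric quantum exterior algebra $A$ of dimension $16$, with cyclic modules $M$ and $N$, such that
$$P^A_{M,N}(t) = 1 + (1+t)\sum_{j \ge 0} t^{p^j}$$
and $\Ext_A^n(N,M)=0$ for every $n \ge 1$.
\end{theorem}

\begin{proof}
Choose $\tau \in k$ transcendental over $\mathbb{F}_p$, and for $n \in \Z$ put
$$\alpha(n) = \tau^n + (1-\tau)^n - 1.$$
We claim that $\alpha(n)=0$ if and only if $n=p^j$ for some $j \ge 0$. Indeed, $\alpha(0)=1$, and for $n<0$ the rational function $\alpha(n)$ has a pole at $\tau=0$. If $n=p^jm$ with $m$ positive and prime to $p$, then $\alpha(n) = \alpha(m)^{p^j}$. Finally $\alpha(1)=0$, whereas for $m>1$ the coefficient of $\tau$ in $\alpha(m)$ is $-m \neq 0$.

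Apply the construction in the proof of Proposition \ref{prop:realization} with $r=1$, $U=V=k$ and $\Phi_1 = \alpha$. There are three characters, so $A$ has four generators. The number $\kappa_n$ is $1$ when $\alpha(n)=0$ and $0$ otherwise, and this gives the formula for $P^A_{M,N}(t)$.

By inducing the complete resolution in Proposition \ref{prop:resolution}(2) to $A$, we see that $\Tate_A^*(M,N)$ is the cohomology of a doubly infinite complex with all terms equal to the two dimensional module $N$. The map leaving degree $n$ has rank one unless $\alpha(n)=0$. Hence $\Tate_A^n(M,N)=0$ for $n \le 0$, and the last assertion follows from \eqref{eq:duality}.
\end{proof}

\begin{remark}
For this single pair of modules, the cohomology has arbitrarily long gaps, and yet does not eventually vanish. Now take the tensor product with the pair $(M_0,M_2)$ from Theorem \ref{thm:asymmetry}, whose Poincar\'e series has all its coefficients between $4$ and $8$. For the resulting pair, the dimension of $\Ext^n$ is bounded above and below by positive multiples of $\log n$, for $n \ge 2$. Thus cohomology can be unbounded and still grow more slowly than every positive power of $n$.
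\end{remark}

For $r \ge 2$, the solutions of \eqref{eq:system} may involve powers of $q$ with quadratic exponents, although the coefficients only involve linear ones. We detect such an exponent by comparing two solutions at two opposite corners of their support.

\begin{theorem}\label{thm:diophantine}
Suppose that $q \in k^\times$ is not a root of unity. Let $\Pi_1, \dots, \Pi_m$ be polynomials of degree at most two in $\Z[X_1, \dots, X_d]$, and let $Z$ be the set of their common zeros in $\N^d$. Then there are a symmetric quantum exterior algebra $A$, with all commutators of the form $\pm q^j$, and $A$-modules $M$ and $N$, such that
$$P^A_{M,N}(t) = (1+t)\sum_{i \in Z} t^{|i|} + \frac{2m(1+t)}{(1-t)^d} + \frac{d(m+1)+2m-(3m+1)t}{(1-t)^{2d}}.$$
\end{theorem}

\begin{proof}
We construct a system of the form \eqref{eq:system} with $r=2d$, writing the points of $\N^{2d}$ as pairs $(a,b)$ with $a,b \in \N^d$. The unknowns are $3m+1$ scalar functions $f$ and $g_l,h_l,h_l'$, for $1 \le l \le m$. For $1 \le s \le d$ and $1 \le l \le m$, and for all $(a,b)$, we impose the equations
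\begin{align}
(1-q^{b_s})\, f(a-e_s,b) &= (1-q^{a_s})\, f(a,b-e_s), \label{eq:f} \\
(1-q^{b_s})\, q^{\Pi_l(a)-\Pi_l(a-e_s)}\, g_l(a-e_s,b) &= (1-q^{a_s})\, g_l(a,b-e_s), \label{eq:g} \\
g_l(a,b) - q^{\Pi_l(0)} f(a,b) &= (1-q^{|a|})\, h_l(a,b), \label{eq:h} \\
g_l(a,b) - f(a,b) &= (1-q^{|b|})\, h_l'(a,b). \label{eq:hprime}
\end{align}
Since $\Pi_l(a)-\Pi_l(a-e_s)$ has degree at most one, all the coefficients are exponential sums whose characters take values in the powers of $q$. The equations \eqref{eq:f} and \eqref{eq:g} have the form \eqref{eq:system}. So do the pointwise equations \eqref{eq:h} and \eqref{eq:hprime}: we place their coefficients in $\Phi_1$, and let the corresponding rows of the other $\Phi_s$ be zero. Thus $\dim_k U = 3m+1$ and $\dim_k V = d(m+1)+2m$.

To solve the system, put
$$[a] = \prod_{s=1}^d \prod_{j=1}^{a_s} (1-q^j),$$
which is nonzero. If $a_s=0$ or $b_s=0$, then both sides of \eqref{eq:f} vanish. Otherwise, after multiplication by $[a-e_s][b-e_s]$, the equation says that the function $[a][b]f(a,b)$ takes the same value at $(a-e_s,b)$ and at $(a,b-e_s)$. Such steps connect any two points with the same sum $a+b$. Moreover, $g_l$ satisfies \eqref{eq:g} if and only if $q^{-\Pi_l(a)}g_l(a,b)$ satisfies \eqref{eq:f}. The solutions of \eqref{eq:f} and \eqref{eq:g} are therefore precisely
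$$f(a,b) = \frac{\gamma(a+b)}{[a][b]}, \qquad g_l(a,b) = \frac{q^{\Pi_l(a)}\, \gamma_l(a+b)}{[a][b]},$$
with arbitrary functions $\gamma, \gamma_l \colon \N^d \to k$.

Fix $i \in \N^d$, and consider the remaining equations on the set where $a+b=i$. When $a \neq 0$, equation \eqref{eq:h} just determines $h_l(a,b)$. At the point $(0,i)$ it leaves $h_l(0,i)$ free, and says that
$$\gamma_l(i) = \gamma(i).$$
Likewise, equation \eqref{eq:hprime} determines $h_l'$ away from the point $(i,0)$. At this point it leaves $h_l'(i,0)$ free, and says that
$$q^{\Pi_l(i)}\, \gamma_l(i) = \gamma(i).$$
As $q$ is not a root of unity, these conditions on $\gamma(i), \gamma_1(i), \dots, \gamma_m(i)$ have a one dimensional solution space if $i \in Z$, and only the zero solution otherwise. The solutions supported on the set $a+b=i$ thus form a space of dimension $2m+1$ if $i \in Z$, and of dimension $2m$ if not. Summing over $i$ gives
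$$\sum_{n \ge 0} \kappa_nt^n = \sum_{i \in Z} t^{|i|} + \frac{2m}{(1-t)^d},$$
and the theorem follows from Proposition \ref{prop:realization}.
\end{proof}

\begin{corollary}\label{cor:irrational}
(1) If $k$ contains a nonzero element which is not a root of unity, then there are modules $M$ and $N$ over a symmetric quantum exterior $k$-algebra $A$ such that $P^A_{M,N}(t)$ is transcendental over $\mathbb{Q}(t)$.

(2) There is no algorithm which, given a symmetric quantum exterior algebra $A$ over $\mathbb{Q}$ with commutators of the form $\pm 2^j$, and given $A$-modules $M$ and $N$, decides whether $P^A_{M,N}(t)$ is rational.
\end{corollary}

\begin{proof}
(1) The zeros of $X_1^2-X_1-2X_2$ in $\N^2$ are the points $(j, j(j-1)/2)$. Their generating series is
$$\psi(t) = \sum_{j \ge 0} t^{j(j+1)/2} = \prod_{n \ge 1} \frac{1-t^{2n}}{1-t^{2n-1}},$$
where the second equality is an identity of Gauss. For $t=-s$ with $0<s<1$, every factor in the product lies between $0$ and $1$, and each of them is $O(1-s)$ as $s \to 1$. Hence $\psi(-s) = O((1-s)^j)$ for every $j$. A nonzero algebraic function has a Puiseux expansion at $-1$, and cannot vanish there to infinite order. Thus $\psi$ is transcendental, and the claim follows from Theorem \ref{thm:diophantine}.

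(2) By Matiyasevich's theorem \cite{Matiyasevich}, no algorithm decides whether a polynomial equation with integer coefficients has a solution in $\N$. By introducing new unknowns for monomials, one effectively converts such an equation into a system of equations of degree at most two, solvable in $\N$ exactly when the original equation is. Let $Z \subseteq \N^d$ be the solution set of this system, and put $z(t) = \sum_{i \in Z}t^{|i|}$.

Adjoin two further unknowns, subject to the equation from (1). The solutions of the enlarged system have generating series $z(t)\psi(t)$. Since $|z(-s)| \le (1-s)^{-d}$, this series also vanishes to infinite order as $t \to -1$. It is therefore rational if and only if it is zero, that is, if and only if $Z$ is empty. The construction in Theorem \ref{thm:diophantine}, with $q=2$, is effective. An algorithm as in the statement would thus decide whether $Z$ is empty.
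\end{proof}

We can now determine the fields over which the two theorems for commutative complete intersections carry over.

\begin{theorem}\label{thm:fields}
For a field $k$, the following are equivalent:

(1) $k$ is algebraic over a finite field;

(2) Ext-symmetry holds for every symmetric quantum complete intersection over $k$;

(3) $P^A_{M,N}(t)$ is rational for every symmetric quantum complete intersection $A$ over $k$, and all $A$-modules $M$ and $N$.
\end{theorem}

\begin{proof}
Condition (1) holds if and only if every element of $k^\times$ is a root of unity. In that case (2) and (3) follow from Proposition \ref{prop:roots}. Otherwise (2) fails by Theorem \ref{thm:asymmetry}, and (3) fails by Corollary \ref{cor:irrational}.
\end{proof}

\begin{remark}
We have not classified the individual algebras for which Ext-symmetry holds. Our examples have five generators in general, and four in positive characteristic. We do not know whether Ext-symmetry can fail for a symmetric quantum complete intersection on three generators, such as the algebra of Liu and Schulz \cite{LiuSchulz}.
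\end{remark}

\end{document}
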